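\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tQ}{\widetilde Q}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{conjecture}{Conjecture}

\begin{document}
\title{The Colorful Helly Hypothesis and Flats of Total Dimension $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\F_1,\dots,\F_d$ be finite families of convex sets in $\R^d$ such that every rainbow selection has a common point. Mart\'inez-Sandoval, Rold\'an-Pensado and Rubin conjectured that each $\F_i$ can be crossed by boundedly many flats of some dimension $k_i$, where $k_1+\dots+k_d\le d$. We prove this in every dimension for the sets dilated by a factor $1+\eps$, and we show that the dilation can be omitted if and only if $d\le 3$. In $\R^4$ the best possible bound on the sum is $5$. We also show that $d-1$ colors force one class to be crossed by boundedly many lines, for every $d\ge3$. More than $d/2$ colors suffice, and this is optimal, if the sets of each class lie in distinct parallel hyperplanes.
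\end{abstract}

\noindent\textbf{Keywords:} \textit{geometric transversals, colorful Helly-type theorems, line transversals, transversal numbers}

\section{Introduction}
\subsection{Colorful Helly-type theorems}

A \emph{$k$-flat} is a $k$-dimensional affine subspace. A collection of flats \emph{crosses} a family of sets if each set meets one of the flats. Finite families $\F_1,\dots,\F_r$ of convex sets, called \emph{color classes}, satisfy $\CH$ if $K_1\cap\dots\cap K_r\ne\emptyset$ for all choices $K_i\in\F_i$.

By Lov\'asz's Colorful Helly Theorem \cite{Bar82}, if $d+1$ classes in $\R^d$ satisfy $\CH$, then one of them has a common point. Mart\'inez-Sandoval, Rold\'an-Pensado and Rubin asked what the hypothesis says about the other classes. By iterating their Step-Down Lemma they obtained the following.

\begin{theorem}[{\cite[Section 2]{MRR}}]\label{thm:mrr}
For each $d$ there is a number $f$ with the following property. If $\F_1,\dots,\F_l$ satisfy $\CH$ in $\R^d$, where $l\le d$, then one of $\F_1,\dots,\F_{l-1}$ can be pierced by $f$ points, or $\F_l$ can be crossed by $f$ flats of dimension $d-l+1$.
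\end{theorem}

They proposed a much stronger statement.

\begin{conjecture}[\cite{MRR}]
For each $d$ there is a number $N$ with the following property. If $\F_1,\dots,\F_d$ satisfy $\CH$ in $\R^d$, then there are $k_1,\dots,k_d\ge0$ with $\sum k_i\le d$ such that each $\F_i$ can be crossed by $N$ flats of dimension $k_i$.
\end{conjecture}

The bound $d$ cannot be lowered. Write $\R^d=\R^{k_1}\times\dots\times\R^{k_r}$, and let $\F_i$ consist of the preimages of many points on the moment curve of the $i$-th factor. Then $\F_i$ cannot be crossed by few flats of dimension less than $k_i$.

The first open case was singled out in \cite{MRR}: given two classes with $\CH$ in $\R^3$, can one of them be crossed by $O(1)$ lines? B\'ar\'any and Kalai \cite[Section 8]{BK} highlighted the weaker question of finding a line through a fixed fraction of a class. B\'ar\'any \cite{Bar21} answered it for cylinders. B\'ar\'any, Dillon, P\'alv\"olgyi and Varga \cite{BDPV} treated vertical polygons lying in two families of parallel planes. Rubin \cite{Rub} recently found a line through a fixed fraction of any single pairwise intersecting family in $\R^3$.

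For points and hyperplanes, such fractional results yield bounded transversals by the method of Alon and Kleitman \cite{AK92,AK95}. This route is closed for lines. They have no fractional Helly theorem \cite{AKMM} and, as Cheong, Goaoc and Holmsen \cite{CGH} showed, no bounded weak $\eps$-nets.

\subsection{Our results}

Our first result says that the conjecture can fail only through contacts near the boundaries of the sets. For a compact convex set $K$, let $K^\eps$ be its dilate by the factor $1+\eps$ about its centroid, taken within its affine hull.

\begin{theorem}\label{thm:dilate}
For all $d$ and $\eps>0$ there is a number $N$, polynomial in $1/\eps$ for fixed $d$, with the following property. If classes $\F_1,\dots,\F_r$ of compact convex sets satisfy $\CH$ in $\R^d$, then there are $k_1,\dots,k_r\ge0$ with $\sum k_i\le d$ such that each family $\{K^\eps: K\in\F_i\}$ can be crossed by $N$ flats of dimension $k_i$.
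\end{theorem}

We then determine exactly when the dilation is needed.

\begin{theorem}\label{thm:range}
The conjecture is true for $d\le3$ and false for every $d\ge4$. For $d=4$ it becomes true when the bound on $\sum k_i$ is raised to $5$.
\end{theorem}

The negative part comes from two classes in $\R^4$ such that no line meets ten sets of the first and no plane meets seven sets of the second. The positive part rests on the next theorem, whose case $d=3$ answers the question of \cite{MRR} quoted above.

\begin{theorem}\label{thm:lines}
For each $d\ge3$ there is a number $N$ such that, whenever $d-1$ classes satisfy $\CH$ in $\R^d$, one of them can be crossed by $N$ lines.
\end{theorem}

By Theorem \ref{thm:dilate}, more than $d/2$ colors suffice to cross the dilates of one class by few lines, and the example above shows that $d/2$ colors do not. We do not know whether this threshold holds for arbitrary sets without dilation. It does hold in the higher-dimensional setting of \cite[Section 4]{BDPV}, where only classes of three sets were treated.

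\begin{theorem}\label{thm:parallel}
For each $d$ there is a number $N$ with the following property. Let $r>d/2$ classes satisfy $\CH$ in $\R^d$, and suppose that the sets of each class lie in distinct parallel hyperplanes. Then one class can be crossed by $N$ lines.
\end{theorem}

In Section \ref{sec:main} we prove Theorems \ref{thm:dilate} and \ref{thm:parallel}, and deduce the positive part of Theorem \ref{thm:range} from Theorem \ref{thm:lines}. The longer proof of Theorem \ref{thm:lines} is deferred to Section \ref{sec:lines}. Section \ref{sec:lower} contains the counterexample, and Section \ref{sec:disc} lists the questions that remain.

\section{Proofs of Theorems \ref{thm:dilate}, \ref{thm:range} and \ref{thm:parallel}}\label{sec:main}

We start with polytopes of bounded complexity.

\begin{lemma}\label{lem:polytopes}
For all $d,r,m$ there is a number $N$, polynomial in $m$, with the following property. Let $\F_1,\dots,\F_r$ satisfy $\CH$ in $\R^d$ and consist of polytopes, each defined by at most $m$ halfspaces. If $0\le k_i\le d$ and $\sum(k_i+1)>d$, then some $\F_i$ can be crossed by $N$ flats of dimension $k_i$.
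\end{lemma}

\begin{proof}
Put $\eta=1/(2r(rm+1)^d)$. Suppose first that each $\F_i$ carries a probability measure under which every $k_i$-flat meets sets of total measure less than $\eta$. Pick $P_i\in\F_i$ independently at random. A vertex of $\bigcap P_i$ is determined by $d$ of the defining hyperplanes. For some $i$, at most $k_i$ of these come from $P_i$. The others intersect in a flat of dimension at most $k_i$ that meets $P_i$. For each $i$, the polytopes other than $P_i$ determine at most $(rm+1)^d$ such flats, and each meets $P_i$ with probability less than $\eta$. This gives $1\le r(rm+1)^d\eta$, which is false.

So some $\F_i$ has no such measure. By the minimax theorem, there is a probability measure on $k_i$-flats under which each member of $\F_i$ is met with probability at least $\eta$. By Helly's theorem, a flat misses a polytope if and only if it misses the intersection of some $d+1$ of the defining halfspaces. Hence the sets of flats that meet members of $\F_i$ form a system whose VC-dimension is polynomial in $m$. The $\eps$-net theorem \cite{HW} completes the proof.
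\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dilate}]
After an affine map of its affine hull, a set $K$ contains the unit ball about its centroid and lies in a concentric ball of radius $O_d(1)$. Supporting halfspaces in the directions of a fine net then give a polytope $P$ with $K\subseteq P\subseteq K^\eps$, defined by $O_d(1+\eps^{-d})$ halfspaces. Replace each set by such a polytope.

Let $N$ be given by Lemma \ref{lem:polytopes} for up to $d+1$ classes, and let $k_i$ be the least dimension in which $N$ flats cross the $i$-th class. If $\sum k_i>d$, then this already holds for at most $d+1$ classes, all with $k_i\ge1$. The lemma, applied to these classes with the numbers $k_i-1$, gives a contradiction.
\end{proof}

The remaining proofs are by contradiction. We work with a sequence of examples indexed by $n\to\infty$ and suppress $n$ from the notation. We pass to subsequences freely, so that each quantity considered is either bounded or tends to infinity. Replacing each set by the convex hull of points chosen in its rainbow intersections, we may assume that all sets are polytopes. Let $\tau(\F)$ be the least number of lines that cross $\F$. We call $\F$ \emph{rich} if $\tau(\F)\to\infty$.

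\begin{proof}[Proof of the positive part of Theorem \ref{thm:range}]
In a sequence of examples, let $k_i$ be the least dimension in which boundedly many flats cross $\F_i$. It suffices to bound $\sum k_i$. Let $l$ be the number of nonzero $k_i$. By Theorem \ref{thm:mrr}, each of them is at most $d-l+1$. So the sum is at most $d$ when $l\le 1$ or $l=d$.

If $d=3$ and $l=2$, Theorem \ref{thm:lines} gives a sum of at most $1+2$. If $d=4$ and $l=3$, it gives at most $1+2+2$. If $d=4$ and $l=2$, we apply it to a projection of the two classes to $\R^3$ and get at most $2+3$.
\end{proof}

The next lemma lets us enlarge a convex set to a polytope of bounded complexity without meeting a given set of points.

\begin{lemma}\label{lem:container}
For all $m,r$ there is a number $c$ with the following property. For every finite $P\subset\R^m$ there is $P'\subset\R^m$ with $|P'|\le2^{|P|}$ such that, if $g:\R^m\to\R^r$ is affine and a compact convex set $C$ misses $g(P')$, then $C$ lies in an intersection of $c$ closed halfspaces that misses $g(P)$.
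\end{lemma}

\begin{proof}
Let $P'$ contain a centerpoint of each nonempty subset of $P$. For $x\in P$, let $D_x$ be the set of affine functions $\varphi$ with $\varphi\ge0$ on $C$ and $\varphi(g(x))<0$. This is a nonempty convex subset of $\R^{r+1}$.

Take any $(m+1)(r+2)$ points of $P$, with centerpoint $o\in P'$. Choose $\varphi\ge0$ on $C$ with $\varphi(g(o))<0$. At least $r+2$ of the points satisfy $\varphi(g(x))\le\varphi(g(o))$, so their sets $D_x$ share $\varphi$. By the $(p,q)$-theorem \cite{AK92}, boundedly many functions pierce all the sets $D_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parallel}]
Suppose that all classes are rich, and consider one of them. The lines that are not parallel to its hyperplanes form an affine space $\R^{2d-2}$, and intersection with each hyperplane is an affine map on this space. Any other line meets at most one of the hyperplanes.

Let $M\to\infty$ slowly. By Lemma \ref{lem:container}, for any $M$ lines there is a member of the class that lies in a polytope of bounded complexity missing these lines. We may keep all these polytopes inside one large cube. By compactness, finitely many of them form a family that no $M$ lines cross. The $r$ families obtained in this way satisfy $\CH$, contrary to Lemma \ref{lem:polytopes} with all $k_i=1$.
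\end{proof}

\section{Proof of Theorem \ref{thm:lines}}\label{sec:lines}

\subsection{Rich families}

A rich family stays rich after we discard the sets met by boundedly many lines. If it is split into boundedly many parts, then one part is rich. Every real function $f$ on a rich family has a \emph{median} $t$, for which $\{f\le t\}$ and $\{f\ge t\}$ are both rich: take the least $t$ such that $\{f\le t\}$ needs at least half as many lines as the whole family.

\begin{lemma}\label{lem:homog}
Let $X_1,\dots,X_k$ be finite sets, with $k$ fixed, whose elements are labeled by points of a fixed Euclidean space. Let $\tau$ be a monotone subadditive function on the subsets of each $X_i$, with $\tau(X_i)\to\infty$. For any fixed semialgebraic relation on the labels, there are $X_i'\subseteq X_i$ with $\tau(X_i')\to\infty$ such that the relation holds everywhere or nowhere on $X_1'\times\dots\times X_k'$.
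\end{lemma}

\begin{proof}
We use a theorem of Chernikov and Starchenko \cite[Section 4]{CS}, which extends \cite{APPRS}. It gives $\delta>0$ and a class of semialgebraic \emph{cells} of bounded complexity with the following property. For any $k$ finitely supported probability measures, there are cells of respective measures at least $\delta$ on whose product the relation is constant.

Call a cell \emph{small} if its trace on $X_i$ has $\tau\le\sqrt{\tau(X_i)}$. It suffices to find a measure on $X_i$ that gives each small cell measure less than $\delta$. If there is none, the minimax theorem gives a distribution on small cells that covers each element with probability at least $\delta$. By the $\eps$-net theorem, boundedly many small cells then cover $X_i$. This contradicts subadditivity.
\end{proof}

We shall often split a class into boundedly many rich \emph{blocks}, apply Lemma \ref{lem:homog}, and then discard blocks by Ramsey's theorem or the pigeonhole principle. The numbers of blocks are always chosen large enough, in reverse order, and independently of $n$.

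The next lemma is similar in spirit to Rubin's planar Ramsey theorem \cite{Rub}. A hyperplane is \emph{vertical} if it is parallel to the last coordinate axis.

\begin{lemma}[Grid Lemma]\label{lem:grid}
Let $r\ge2$ rich classes satisfy $\CH$ in $\R^{r+1}$, and fix a point in each rainbow intersection. For every $K$, each class contains $K$ rich blocks with the following property. Consider the points whose $r$ sets all belong to blocks. For each color and each $i<K$, a vertical hyperplane strictly separates those whose set of that color is in the first $i$ blocks from the others.
\end{lemma}

\begin{proof}
Project vertically to $\R^r$. A \emph{container} of a set is a polytope that contains its projection, lies in a fixed large simplex, and is defined by a list of $c$ halfspaces, where $c$ depends only on $r$. For a collection of pairs (set, container), let $\tau'$ be the least number of lines and points such that, in every pair, the set meets one of the lines or the container contains one of the points. By Lemma \ref{lem:container} and compactness, each class yields a finite collection of pairs with $\tau'\to\infty$. Note that $\tau'\le\tau$.

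Take many copies of each collection as blocks. A \emph{corner} is a point in which $r$ defining hyperplanes meet transversally. By Lemma \ref{lem:homog} we may assume that, when one container is chosen from each block, the existence of each corner and its position relative to each hyperplane do not depend on the choice. Then a corner formed without the hyperplanes of a container $P$ never lies in $P$. Otherwise all containers in the block of $P$ would share a point.

Let $P_1,\dots,P_r$ be containers of the $r$ colors. A vertex of their intersection is a corner lying in all of them, so it uses one hyperplane $h(P_k)$ of each. By the product Ramsey theorem, we may assume that $h(P_k)$ always has the same place in the list of $P_k$.

Let $P_1'$ come from another block of the first color. Then $h(P_1')$ misses $P_1\cap\dots\cap P_r$. Indeed, a vertex of the section would be a corner that lies in every $P_k$ but omits one of them. So the chosen point of the rainbow intersection projects to the same side of $h(P_1')$ as the corner $h(P_1)\cap\dots\cap h(P_r)$.

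As $P_1$ runs over the blocks, these corners move along the line $h(P_2)\cap\dots\cap h(P_r)$. Order the blocks accordingly. Then $h(P_1')$ separates the earlier blocks from the later ones. The product Ramsey theorem makes this order, and the sides, independent of the blocks of the other colors. Repeat this for each color. Finally keep every second block, and take the separating hyperplanes from the discarded ones.
\end{proof}

This reduces Theorem \ref{thm:lines} to $d=3$. Suppose that $d\ge4$ and that $d-1$ rich classes satisfy $\CH$ in $\R^d$. Let $H$ separate two blocks of the last color. Each rainbow intersection of blocks of the other colors has points on both sides of $H$, so it meets $H$. The sections by $H$ give $d-2$ rich classes with $\CH$ in $\R^{d-1}$.

\subsection{Overview of the case $d=3$}

Suppose that $\A$ and $\B$ are rich and satisfy $\CH$ in $\R^3$. We call their members \emph{rows} and \emph{columns}, and fix points $p_{AB}\in A\cap B$. After passing to blocks, we may replace each set by the convex hull of its remaining points. We may also perturb the points into general position, since by compactness a small enough perturbation does not decrease $\tau$. The \emph{core} of a column $B$ is the segment $b$ joining its points in two fixed rows, taken from the first and the last row block. The core $a$ of a row $A$ is defined symmetrically.

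We show in two steps that, in suitable projective coordinates, the points lie close to the paraboloid $z=xy$. This is the surface behind the construction of \cite{CGH}. We then find a single set, in one of the classes, that is so thin that two lines close to it cross a rich part of the other class.

We use two simple facts. The first is the \emph{quadrant rule}: a convex set that meets all four closed quadrants of two affine functions contains a common zero of them. The second is a form of the stair-convexity of Bukh, Matou\v sek and Nivasch \cite{BMN}.

\begin{lemma}\label{lem:stair}
Let $r$ lie on a segment $qq'$ in the open positive octant. Suppose that $x$ and $z/y$ each grow by a factor at least $R>1$ from $q$ to $r$, and again from $r$ to $q'$. Then $y(r)/y(q)$ and $(z/x)(r)/(z/x)(q')$ lie between $1-1/R$ and its inverse.
\end{lemma}

\begin{proof}
Use homogeneous coordinates $(p_{00},p_{10},p_{01},p_{11})\sim(1,x,y,z)$, scaled so that $r=q+q'$. Since $q'_{10}\le r_{10}$ and $x(q')\ge Rx(r)$, we have $q'_{00}\le r_{00}/R$. In the same way $q'_{01}\le r_{01}/R$, $q_{10}\le r_{10}/R$ and $q_{11}\le r_{11}/R$.
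\end{proof}

\subsection{Stretching the blocks}

A function of the points $p_{AB}$ is \emph{$R$-stretched along the row blocks} if each of its values on a row block is at least $R$ times each of its values on the previous one. We use the same term for column blocks.

\begin{lemma}\label{lem:stretch}
For all fixed $K$ and $R\ge10$ there are $K$ rich row blocks, $K$ rich column blocks and projective coordinates in which the points $p_{AB}$ of these blocks lie in the positive octant, $x$ and $z/y$ are $R$-stretched along the row blocks, and $y$ and $z/x$ are $R$-stretched along the column blocks.
\end{lemma}

\begin{proof}
Start with a large grid in general position. Let $H_1,H_2,\dots$ be the vertical planes separating the row blocks, with the $i$-th block between $H_i$ and $H_{i+1}$. When we discard planes, we keep one row block between any two consecutive remaining ones. We ignore indices close to the ends of their ranges.

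Discard the columns that meet some $H_i\cap H_{i'}$. By the quadrant rule, every core $b$ meets the planes in order. Write $b_i=b\cap H_i$, and let $b[i,i']$ be the segment $b_ib_{i'}$. Write $b<b'$ if $b$ comes from an earlier column block than $b'$. Within $H_i$, the points $b_i$ are ordered horizontally by their blocks. We shall use the following observation.
\begin{itemize}
\item[$(*)$] If $\varphi$ is affine, $\varphi(b_i)>0$, and the column $B$ misses the line $\{\varphi=0\}\cap H_i$, then the convex set $B\cap\{\varphi\le0\}$ lies on one side of $H_i$.
\end{itemize}
For boundedly many functions $\varphi$, we can always discard the columns that meet these lines.

By Lemma \ref{lem:homog}, Ramsey's theorem and the pigeonhole principle, and after a reflection if necessary, we may assume that $b_i'$ lies below the segment $b_ib_i''$ for all $i$ and all $b<b'<b''$. We may also assume that the truth of each assertion of the next claim depends only on $i$ and on the three blocks.

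\begin{claim}
Let $b<b'<b''$ come from blocks that are at least three apart and are neither the first nor the last. Then the plane through $b_i'$ and $b''$ meets $b[i-5,i+5]$, and the plane through $b_i'$ and $b$ meets $b''[i-5,i+5]$.
\end{claim}

By symmetry it suffices to consider the first plane $\sigma$. The core $b'$ crosses $\sigma$ at $b_i'$, so it lies on or below $\sigma$ on one side, say along $b'[i,i+5]$. In each of $H_i,\dots,H_{i+5}$, the cores of the blocks between $b'$ and $b''$ are therefore below $\sigma$, and those of the blocks after $b''$ are above it. In $H_i$, the cores of the block of $b$ are above $\sigma$. If the claim fails, they all stay above $\sigma$ up to $H_{i+5}$.

So we can choose columns from four different blocks whose cores are, in order, above, below, below and above $\sigma$ in these six planes. We choose them to miss the six lines in which $\sigma$ meets these planes. By $(*)$, the points of each chosen column lie on the same side of $\sigma$ as its core, in all but one of the five intervening row blocks. Hence one row block is good for all four columns. Apply the quadrant rule to $\sigma$ and the vertical plane separating the two middle columns. It shows that one line crosses this row block, a contradiction. This proves the claim.

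\medskip
Keep every third column block. For $b<b'<b''$, the two planes of the claim intersect in a line. Hence $b_i'$ lies on a segment from $b[i-5,i+5]$ to $b''[i-5,i+5]$.

Identify points with vectors $(x,y,z,1)\in\R^4$. Fix a core $e$ from the last block, and let $L$ be its linear span. Let $\pi_b:\R^4\to L$ be the projection whose kernel is the span of $b$. Let $C[i,i']$ be the set of positive multiples of points of $e[i,i']$.

For $b<b'<e$ we have $b_i'=\lambda q+\mu w$, where $\lambda,\mu>0$, $q\in b[i-5,i+5]$ and $w\in e[i-5,i+5]$. So $\pi_b(b_i')=\mu w$, $-\pi_{b'}(q)=(\mu/\lambda)w$, and $q-\pi_{b'}(q)=b_i'/\lambda$. The point $b_i$ lies between the points $q$ obtained for $i-5$ and $i+5$. By linearity,
\begin{equation}\label{eq:cone}
\pi_b(b_i'),\ -\pi_{b'}(b_i)\ \in\ C[i-10,i+10],
\end{equation}
and $b_i-\pi_{b'}(b_i)$ is a positive multiple of a point of $b'[i-5,i+5]$.

Call $t_0<\dots<t_{m+1}$ \emph{spread} if the \emph{ratios} $(t_k-t_0)/(t_{m+1}-t_k)$, $1\le k\le m$, grow by a factor at least $R$ at each step. Any two sufficiently long increasing sequences are spread along a common set of $m+2$ indices. Indeed, by Ramsey's theorem we may assume that, in each sequence, the middle term of a triple always lies in the same half of the interval spanned by the other two. Then the distances from the first term at least double at each step, or those to the last term at least halve. It remains to thin out the indices.

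Keep $m+2$ planes, at least $20$ apart, whose points on $e$ are spread, with ratios $s_1,\dots,s_m$. Renumber them $H_0,\dots,H_{m+1}$. Choose coordinates $(w_0,w_1)$ on $L$ in which $e_k$ is positive and has $w_1/w_0=s_k$. For $2\le k\le m-1$, the vectors in \eqref{eq:cone} that belong to $H_k$ are then positive, with $w_1/w_0\in[s_{k-1},s_{k+1}]$.

Let $o$ be the point in which a core of the first block meets the middle plane. For a core $b$ of an intermediate block, put $Y(b)=-\pi_b(o)$. Then $o+Y(b)$ is a positive multiple of a point $r(b)\in b$ within five of the original planes from the middle one. For $b<b'$, the vector $Y(b')-Y(b)=\pi_b(o+Y(b'))$ is positive by \eqref{eq:cone}. So both coordinates of $Y$ increase from block to block.

Choose cores from $m'+2$ blocks, where $m'$ is much smaller than $m$, along which both coordinates of $Y$ are spread. Let the ratios be $u_j$ and $v_j$, and let $b^-$ and $b^+$ be the first and last chosen cores. Since these two are skew, the formulas
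\[
(p_{00},p_{10})=-\pi_{b^+}(p),\qquad (p_{01},p_{11})=\pi_{b^-}(p),\qquad (x,y,z)=(p_{10},p_{01},p_{11})/p_{00}
\]
define projective coordinates.

Let $b$ be a core of the $j$-th chosen block. At $b_k$ all four homogeneous coordinates are positive, and $x$ and $z/y$ lie in $[s_{k-1},s_{k+1}]$. At $r(b)$, the two pairs of coordinates are the same multiple of $Y(b^+)-Y(b)$ and $Y(b)-Y(b^-)$. So there $y\in[u_{j-1},u_{j+1}]$ and $z/x\in[v_{j-1},v_{j+1}]$. By Lemma \ref{lem:stair}, applied to $b[2,m-1]$, both $y$ and $z/x$ vary by a factor at most $2$ along $b[5,m-4]$.

It remains to pass from the cores to the points $p_{AB}$. The function $p_{10}-s_{k-3}p_{00}$ is positive at $b_k$ and negative at $b_{k-5}$. By $(*)$ it is positive at the points of the $k$-th row block. In the same way, these points satisfy
\[
s_{k-3}p_{00}<p_{10}<s_{k+4}p_{00},\qquad s_{k-3}p_{01}<p_{11}<s_{k+4}p_{01}.
\]
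In particular all four coordinates are positive. Also by $(*)$, each of the four inequalities
\[
u_{j-2}<y<u_{j+2},\qquad v_{j-2}<z/x<v_{j+2}
\]
fails, for a column of the $j$-th block, in at most one row block. Pass to rich subfamilies on which these exceptional blocks are constant, and discard the at most $4m'$ exceptional row blocks. Finally keep every tenth row block and every tenth column block. Since $p_{00}>0$ on the convex hull of the remaining points, the new coordinates preserve convexity and lines.
\end{proof}

\subsection{Approaching the paraboloid}

Lemma \ref{lem:stretch} holds for every fixed $R$, so we may choose the sequence of examples with $R\to\infty$.

\begin{lemma}\label{lem:quadric}
For all fixed $K$ and $\delta>0$ there are $K$ rich row blocks, $K$ rich column blocks, projective coordinates, and $R$-stretched positive numbers $x_A$ and $y_B$, such that each coordinate of $p_{AB}$ agrees with that of $(x_A,y_B,x_Ay_B)$ up to a factor $e^{O(\delta)}$.
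\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:stretch} with $M=K+6$ blocks, and call the blocks $4,\dots,M-3$ \emph{inner}. The setting is symmetric under exchanging rows with columns and $x$ with $y$. Put $h=\log(z/xy)$. For a column $B$ whose core runs from $q$ to $q'$, put
\[
h(B)=\log\frac{(z/x)(q')}{y(q)},
\]
and define $h(A)$ symmetrically.

Let $\xi_i$ and $\xi_i'$ be the geometric midpoints of the gaps between row blocks $i$ and $i+1$, for $x$ and $z/y$ respectively. For $i=2$ and $i=M-2$, discard the columns that meet the lines $\{x=\xi_i,\ z=\xi'_{i\pm1}y\}$. The section of a column by $x=\xi_i$ contains a point of a chord between blocks $i$ and $i+1$. Hence $\xi'_{i-1}<z/y<\xi'_{i+1}$ on the whole section.

So Lemma \ref{lem:stair} applies on both sections. Let $p=p_{AB}$, where $A$ is inner. Up to errors $o(1)$:
\begin{itemize}
\item the core has $h=h(B)$ on and between the two sections;
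\item the segment $qp$ crosses the first section at $h=\log\big((z/x)(p)/y(q)\big)$;
\item the segment $pq'$ crosses the second section at $h=\log\big((z/x)(q')/y(p)\big)$.
\end{itemize}
Suppose that $h(B)\in[t,t+\gamma]$ on a rich family, where $\gamma$ is bounded away from $0$. Discard the columns that meet the four lines on which $x\in\{\xi_2,\xi_{M-2}\}$ and $h\in\{t-\gamma,t+2\gamma\}$. For the remaining columns,
\begin{equation}\label{eq:box}
\Big|\log\frac{y(p)}{y(q)}\Big|\le3\gamma,\qquad \Big|\log\frac{(z/x)(p)}{(z/x)(q')}\Big|\le3\gamma .
\end{equation}
The symmetric statements hold for rows.

We claim that there are no rich families of inner rows and inner columns whose values $h(A)$ and $h(B)$ lie on opposite sides of an interval of length $\delta$. Suppose that there are, and compare the medians of the distances from the midpoint of this interval. After exchanging rows and columns if necessary, we obtain $c\ge\delta/2$ and rich subfamilies for which all $h(B)$ lie in an interval of length $c$, and all $h(A)$ are at distance at least $c$ from it, on one side. Subdivide so that $h(B)$ varies by at most $\gamma=c/10$, and fix one column $B$ satisfying \eqref{eq:box}.

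Suppose that the $h(A)$ are the larger values. Let $y_*$ be the minimum of $y$, and $w_*$ the maximum of $z/x$, over the points $p_{AB}$ of the remaining rows. Then
\[
\log(w_*/y_*)\le h(B)+6\gamma\le h(A)-4\gamma .
\]
So the plane $y=y_*$ meets the core of $A$ at a point with $z/x>w_*$. It meets the segment from the first endpoint of that core to $p_{AB}$ at a point with $z/x\le w_*$. Hence the line $\{y=y_*,\ z=w_*x\}$ meets every remaining row, a contradiction. If the $h(A)$ are the smaller values, use the maximum of $y$, the minimum of $z/x$, and the last endpoint. This proves the claim.

Let $t$ be a median of $h$ on one inner row block. By the claim, each inner column block has a rich part with $|h-t|\le\delta$. By the claim again, each inner row block has a rich part with $|h-t|\le2\delta$. Rescale $z$ so that $t=0$, and apply \eqref{eq:box} and its analogue for rows with $\gamma=4\delta$. The lemma follows, with $y_B$ the value of $y$ at the first endpoint of $b$, and $x_A$ the value of $x$ at the first endpoint of $a$.
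\end{proof}

\subsection{Wrap-up}

We may now also let $\delta\to0$. Take the cores with respect to the first and last blocks, and consider only the other blocks from here on.

\paragraph{Coordinates for lines.}
A \emph{row line} $a$ has equations $x=a_1+a_2y$, $z=a_3+a_4y$. A \emph{column line} $b$ has equations $y=b_1+b_2x$, $z=b_3+b_4x$. For a line $\ell$ of either type, define vectors indexed by $0,1,2$:
\[
P(\ell)=\Big(1,\ \frac{\ell_1+\ell_4}2,\ \ell_1\ell_4-\ell_2\ell_3\Big),\qquad Q(\ell)=(\ell_3,\ \ell_4-\ell_1,\ -\ell_2).
\]
The vector $Q$ lists the coefficients of $z-xy$ along the line. A pair $(P,Q)$ with $P_0=1$ comes from a line if and only if
\begin{equation}\label{eq:plucker}
P_1^2-P_2=Q_1^2/4-Q_0Q_2 .
\end{equation}
Put $\Delta(a,b)=Q(a)\cdot P(b)-P(a)\cdot Q(b)$. Direct expansion shows that this is $1-a_2b_2$ times the height of $a$ above $b$ at the crossing of their vertical projections. By general position, $\Delta\ne0$ for cores.

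\emph{Scaling at $(X,Y)$} means dividing $x,y,z$ by $X,Y,XY$. A line is \emph{standard at $(X,Y)$} if its scaled coefficients tend to $(1,0,0,1)$. For a row line this gives $P_k=(1+o(1))X^k$ and $Q_lY^l=o(XY)$, and symmetrically for a column line. The core of $A$ is standard at $(x_A,Y)$ whenever $Y$ is within a constant factor of some $y_B$, and symmetrically for columns. In particular $\Delta(a,b)=o(x_Ay_B)$.

\paragraph{Removing cancellation.}
For a $3\times3$ matrix $S$, put $\tQ(a)=Q(a)-SP(a)$ and $\tQ(b)=Q(b)-S^{\mathsf T}P(b)$. For every $S$ we have
\[
\Delta(a,b)=\tQ(a)\cdot P(b)-P(a)\cdot\tQ(b).
\]
We choose $S$ so that neither term is much larger than $\Delta$.

Take cores $b^1<\dots<b^4$. Since the $y_B$ are stretched, any three of the vectors $P(b^m)$ are independent. So there is a relation $\sum c_mP(b^m)=0$, unique up to scaling, with all $c_m\ne0$. Let $m_0$ be the least index that maximizes $|c_m\Delta(a,b^m)|$. By Lemma \ref{lem:homog}, Ramsey's theorem and the pigeonhole principle, we may assume that $m_0$ is the same for all $a$ and all quadruples.

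Fix cores in the other three places, leaving nine column blocks for place $m_0$, and keep nine row blocks. Choose $S$ so that $\tQ$ vanishes on the three fixed cores. Then $c_{m_0}P(a)\cdot\tQ(b^{m_0})=-\sum c_m\Delta(a,b^m)$. Hence, on the remaining blocks,
\begin{equation}\label{eq:nocancel}
|P(a)\cdot\tQ(b)|\le5|\Delta(a,b)|,\qquad |\tQ(a)\cdot P(b)|\le5|\Delta(a,b)| .
\end{equation}
From now on rows and columns again play symmetric roles.

The matrix $S$ is small. To see this, suppose that a vector $v$ satisfies $v\cdot P(a)=o(\kappa x_A)$ for three cores from different blocks, with values $x_1<x_2<x_3$ of $x_A$. Put $V=\max(|v_0|/x_1,|v_1|,|v_2|x_3)$. The three relations say that $v_0/x_1+v_1$, $v_1$ and $v_1+v_2x_3$ are all $o(V+\kappa)$. So $V=o(\kappa)$, which means $v_kX^k=o(\kappa X)$ for $x_1\le X\le x_3$. By \eqref{eq:nocancel} we have $P(b)\cdot SP(a)=o(x_Ay_B)$. Applying the observation in each variable gives
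\begin{equation}\label{eq:small}
S_{lk}X^kY^l=o(XY)
\end{equation}
for $X$ and $Y$ between the first and the ninth blocks. Keep the seven middle blocks on each side.

For a given column, two nonzero terms among $|\tQ_k(b)|X^k$, $k=0,1,2$, are equal for at most one $X>0$. This $X$ is within a factor $R^{1/3}$ of at most one row block. So, for all but three row blocks, the other terms are $o(1)$ times a single dominant term whenever $X$ is within a constant factor of the range of the block. The symmetric statement holds for rows. Pass to rich subfamilies on which the exceptional blocks and the dominant indices are constant. As $21+21<49$, some pair of blocks is exceptional for neither side. Keep only this pair. Let $k$ be the dominant index for the columns, and $l$ the one for the rows. By \eqref{eq:nocancel}, both
\[
f(B)=|\tQ_k(b)|/y_B^l\qquad\text{and}\qquad g(A)=|\tQ_l(a)|/x_A^k
\]
are at most $6|\Delta(a,b)|/(x_A^ky_B^l)$.

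Comparing medians and using symmetry, we may assume that $f(B)\le g(A)$ for all pairs. Let $c>0$ be the minimum of $|\Delta(a,b)|/(x_A^ky_B^l)$. Then $f\le6c$. Put $w(X,Y)=cX^{k-1}Y^{l-1}$. For all pairs,
\begin{equation}\label{eq:gap}
w(x_A,y_B)\le|\Delta(a,b)|/(x_Ay_B)=o(1).
\end{equation}
Let $\eps>0$ be a small absolute constant. Passing to a rich subfamily, we may assume that $\tQ_k(b)/y_B^l\in[\gamma,\gamma+\eps c]$ for all columns, where $|\gamma|\le7c$.

\paragraph{Finding a thin column.}
Let $x_-$ and $x_+$ be the extreme values of $x_A$. For
\[
X\in\{x_-/4,\ x_-/2,\ 2x_+,\ 4x_+\},\qquad \gamma'\in\{\gamma-\eps c,\ \gamma+2\eps c\},
\]
we seek a row line $\ell$ with $P(\ell)=(1,X,X^2+t)$ and $Q(\ell)=SP(\ell)+\gamma'X^k\mathbf e_l$, where $\mathbf e_l$ is the $l$-th unit vector. By \eqref{eq:small} and \eqref{eq:gap}, for $|t|\le X^2$ we have $Q_j(\ell)y_B^j=o(Xy_B)$ for all $j$. So the right side of \eqref{eq:plucker} is $o(X^2)$, and the intermediate value theorem gives a solution $t=o(X^2)$. The resulting \emph{test line} is standard at $(X,y_B)$ for every column, and
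\[
\Delta(\ell,b)=X^ky_B^l\big(\gamma'-\tQ_k(b)/y_B^l+o(c)\big).
\]
So, for each $X$, the two test lines give values of opposite signs, each of absolute value at most $3\eps\,w(X,y_B)Xy_B$.

Fix a column $B$ that misses all eight test lines. Write $Y=y_B$ and $w(X)=w(X,Y)$. The map
\[
F=(F_0,F_1)=(y-b_1-b_2x,\ z-b_3-b_4x)
\]
vanishes on $b$, and $(x,F)$ are affine coordinates on $\R^3$. For a row $A$, write $F(p_{AB})=(YE_0,\,x_AYE_1)$. Note that $E_0,E_1=o(1)$. We shall prove that
\begin{equation}\label{eq:thin}
|E_0|,\ |E_1|\le C\eps\,w(x_A),
\end{equation}
where $C$ is an absolute constant.

Scale at $(X,Y)$ for one of the four values of $X$. Consider the triangle in $B$ spanned by $b$ and $p_{AB}$. Its section at any $x=1+o(1)$ is mapped by $F$ onto the segment from $0$ to $(1+o(1))D$, where the factor is a scalar and
\[
D=(E_0X/x_A,\ E_1)\ \text{ if }X<x_-,\qquad D=(E_0,\ E_1x_A/X)\ \text{ if }X>x_+ .
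\]
A test line $\ell$ is mapped to a line $F_1=\kappa F_0+\eta$, where $\kappa\to1$ and $\eta=(1+o(1))\Delta(\ell,b)/(XY)$. Its points with $F=o(1)$ have $x=1+o(1)$. If $D_1-\kappa D_0$ had the sign of $\eta$ and at least twice its absolute value, then $\ell$ would meet the triangle. Using both test lines, we get
\[
|D_1-D_0|\le7\eps\,w(X)+o(|D_0|).
\]
The two left values of $X$, and the two right values, now give respectively
\[
|E_1|+|E_0|\,\frac{x_-}{x_A}\le C\eps\,w(x_-),\qquad |E_0|+|E_1|\,\frac{x_A}{x_+}\le C\eps\,w(x_+).
\]
Recall that $w(X)$ is proportional to $X^{k-1}$. So \eqref{eq:thin} follows from the first bound if $k=2$, from the second if $k=0$, and from the two together if $k=1$.

\paragraph{Crossing the rows.}
Let $m^\pm$ be the column lines obtained from $b$ by adding $\pm cY^l/2$ to $b_3$, $b_4$ or $-b_2$, according as $k=0$, $1$ or $2$. We show that $m^+$ meets every row with $\Delta(a,b)>0$. In the same way $m^-$ meets the other rows.

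Scale at $(x_A,Y)$, put $w=w(x_A)$, and let $F^+$ be the analogue of $F$ for $m^+$. Then $F^+$ equals $F-(0,w/2)$, $F-(0,xw/2)$ or $F+(xw/2,0)$ in the three cases. At $x=1+o(1)$, this lowers the difference $F_1-F_0$ by $(1+o(1))w/2$.

By \eqref{eq:gap}, the image $F^+(a)$ has slope $1+o(1)$ and passes above the origin. It contains points close to $(-\frac12,-\frac12)$ and $(1,1)$. If $\eps$ is small enough, \eqref{eq:thin} shows that $F^+(p_{AB})$ has size $O(w)$ and satisfies $F_1^+-F_0^+\le-w/4$. The segments from $F^+(p_{AB})$ to the two points just mentioned have slopes $1+o(1)$. So one of them crosses the vertical axis below the origin. Therefore $0\in F^+(A)$, that is, $m^+$ meets $A$.

Two lines thus cross a rich family of rows. This contradiction proves Theorem \ref{thm:lines}. \qed

\section{A lower bound for Theorem \ref{thm:range}}\label{sec:lower}

\begin{theorem}\label{thm:lower}
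For every $n\ge3$ there are two classes $\A,\B$ of $n$ polytopes in $\R^4$ that satisfy $\CH$, such that no line meets ten members of $\A$ and no plane meets seven members of $\B$.
\end{theorem}

\subsection{The construction in $\R^4$}

We perturb the conics and rulings of a cubic scroll. Choose generic points $(\alpha_i,\beta_i)\in\R^2$, so that no ten lie on a curve of degree at most three. Choose generic numbers $t_j$. For $i,j\le n$ put
\[
s_{ij}=\alpha_i+\beta_it_j,\qquad p^0_{ij}=(t_j,\ t_j^2,\ s_{ij},\ s_{ij}t_j).
\]
For fixed $i$, these points are the vertices of a convex polygon in the plane $\Pi(\alpha_i,\beta_i)$, where
\[
\Pi(\alpha,\beta)=\{x_3=\alpha+\beta x_1,\ \ x_4=\alpha x_1+\beta x_2\}.
\]
For fixed $j$, they lie on the line $\ell_j=\{x_1=t_j,\ x_2=t_j^2,\ x_4=t_jx_3\}$, which meets each polygon only at a vertex.

\begin{claim}\label{cl:rulings}
A line $\ell$ that meets ten of the polygons is one of the lines $\ell_j$.
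\end{claim}

\begin{proof}
If $\ell$ meets $\Pi(\alpha,\beta)$, then a $2\times2$ determinant vanishes. This determinant is a polynomial of degree at most two in $(\alpha,\beta)$. So it vanishes identically, and $\ell$ meets almost all of the planes.

A point with $x_2\ne x_1^2$ lies on exactly one of the planes. Any other point lies on at most a one-parameter family of them. Hence $\ell$ is contained in $\{x_2=x_1^2\}$, so $x_1$ is constant on $\ell$. The polygons meet this hypersurface only at their vertices, and therefore $\ell=\ell_j$ for some $j$.
\end{proof}

Take a sequence of generic lines $\ell_j'\to\ell_j$. The planes of $\R^4$ form a six-dimensional family, and meeting a given plane is one condition on a line. So no plane meets seven of the $\ell_j'$. Let $p_{ij}$ be the point of $\ell'_j$ with $x_3=s_{ij}$, shifted by $\theta\alpha_i^3$ in the $x_4$-direction. Let $A_i$ and $B_j$ be the convex hulls of the points $p_{ij}$ with the given first and second index, respectively. By compactness, we can take $\theta>0$ tending to $0$ so fast that no plane meets seven of the sets $B_j$.

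We show that, far enough along the sequence, no line meets ten of the $A_i$. Otherwise, pass to a subsequence in which lines $m$ meet the same ten sets and converge. By Claim \ref{cl:rulings} the limit is some $\ell_j$. Put $t=t_j$. For each of the ten indices $i$, write a point of $m\cap A_i$ as
\[
p_{ij}+\sum_{k\ne j}\lambda_{ik}(p_{ik}-p_{ij}),\qquad\lambda_{ik}\ge0 .
\]
Since $p^0_{ij}$ is a vertex, all $\lambda_{ik}$ tend to $0$. Let $\rho$ be the maximum of $\theta$ and the $\lambda_{ik}$.

Consider the affine map to $\R^3$ that subtracts from $(x_1,x_2,x_4)$ its value at the point of $\ell_j'$ with the same $x_3$. It converges to
\[
\Phi=(x_1-t,\ x_2-t^2,\ x_4-tx_3).
\]
On $m$ it is an affine function of $x_3$, and its values at the ten points are $O(\rho)$. The $x_3$-coordinates of these points tend to the distinct numbers $s_{ij}$. Dividing by $\rho$ and passing to a subsequence, we obtain affine functions $X,Y,Z$ of one variable such that
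\[
(X,Y,Z)(s_{ij})=(0,0,\theta'\alpha_i^3)+\sum_{k\ne j}\lambda'_{ik}\,\Phi(p^0_{ik}).
\]
Here $\theta'$ and the $\lambda'_{ik}$ are nonnegative and not all zero.

On $\Pi(\alpha,\beta)$ we have $\Phi_3=s\Phi_1+\beta(\Phi_2-2t\Phi_1)$, where $s=\alpha+\beta t$. Hence
\[
Z(s)-sX(s)-\beta\big(Y(s)-2tX(s)\big)=\theta'\alpha^3
\]
at ten of the points $(\alpha_i,\beta_i)$. This equation has degree at most three, so it holds identically. Its left side has degree at most two, so $\theta'=0$. Treating $s$ and $\beta$ as independent variables, we get $Y=2tX$. But
\[
(Y-2tX)(s_{ij})=\sum_{k\ne j}\lambda'_{ik}(t_k-t)^2 ,
\]
so all $\lambda'_{ik}$ vanish as well. This contradiction proves Theorem \ref{thm:lower}. \qed

\subsection{The general construction}

For $d\ge4$, multiply the sets of Theorem \ref{thm:lower} by $\R^{d-4}$. For each $i>4$, add a class of $n$ hyperplanes orthogonal to the $x_i$-axis. Add also two classes consisting of $\R^d$ alone. These $d$ classes satisfy $\CH$.

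If $n$ is large compared with the number of flats allowed, then the first class needs flats of dimension at least $2$, the second at least $3$, and each class of hyperplanes at least $1$. The total is at least $d+1$. This completes the proof of Theorem \ref{thm:range}.

\section{Discussion}\label{sec:disc}

Theorems \ref{thm:dilate} and \ref{thm:range} settle the conjecture of \cite{MRR} in every dimension, and they locate the cause of its failure. In Section \ref{sec:lower}, many lines pass through arbitrarily small dilates of all the sets $A_i$, while no line meets ten of the sets themselves.

For lines, we have not determined the exact threshold. Theorem \ref{thm:lines} uses $d-1$ colors, which is optimal for $d=3$ and $d=4$. Theorems \ref{thm:dilate} and \ref{thm:parallel} suggest that more than $d/2$ colors always force one class to be crossed by boundedly many lines. The first case that our methods leave open is that of three colors in $\R^5$.

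Our proof of Theorem \ref{thm:lines} also gives no explicit value of $N$. It would be interesting to know how many lines are needed for two classes in $\R^3$.

\end{document}
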